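# Spin and fermion counting at low temperature: the even–odd splitting beyond free fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** When particles are created in pairs, their number has a fixed parity in the ground state, and thermal noise erases this even–odd splitting of the counting distribution. The effect has been computed for free-fermion chains. We determine it rigorously for transverse-field Ising ferromagnets in any dimension, with any finite-range couplings, throughout the paramagnetic phase. Uniformly down to zero temperature, the distribution on $N$ sites is a Gaussian multiplied by $1+(-1)^mF^2$, where $F$ is the probability of the many-body ground state. The splitting is lost at $k_BT\sim\Delta/\ln N$, with $\Delta$ the exact interacting gap, along a universal double-exponential curve. We also prove a parity-modulated Gaussian law, with an absolute error constant, for every Gaussian state of paired fermions, in or out of equilibrium.

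## I. Introduction

Site-resolved detection of atoms gives access to the whole probability distribution $p(m)$ of a particle or spin number. Its finest feature is the difference between neighboring counts. This difference can reveal pairing that the mean and variance do not show.

Braungardt *et al.* [1] studied this feature in a fermion chain equivalent to the XY model, both in thermal states and during thermalization. They computed $p(m)$ by a recursion over independent pairs of modes. They found that odd counts appear at a temperature proportional to the pairing strength, and that signatures of the quantum phase transition persist at low temperature.

Much more is now known about this chain, including its generating functions in the ground state [2], at finite temperature and after quenches [3], and the exact role of the parity sectors [4]. These results rely on free fermions. For interacting systems, Berry–Esseen bounds [5] control the cumulative distribution, but do not resolve neighboring counts. Classical local limit theorems [6] concern fixed temperature and contain no splitting. The dilute-gas picture of massive field theory [7] suggests what should happen, and parity-twisted partition functions are used to extract gaps numerically [8]. Dominance of the ground state below a temperature of order $1/\ln N$ also follows from assumptions on the density of states [9]. We know of no previous proof of the shape of the splitting, or of its sharp threshold, throughout a phase of a non-integrable model.

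Our first aim is to prove, for interacting Ising ferromagnets, that

$$
p(m)\simeq[1+(-1)^m\Pi]\,\mathcal N(m),\qquad 
\mathcal N(m)=\frac{e^{-(m-\bar m)^2/2\sigma^2}}{\sqrt{2\pi\sigma^2}} . \tag{1}
$$

Here $\bar m$ and $\sigma^2$ are the exact mean and variance, and $\Pi=\sum_m(-1)^mp(m)$ is the even–odd contrast. Our second aim is to determine $\Pi$ and show that it measures the gap and the ground-state probability. Neither result requires weak coupling.

We use the random-cluster representation [10], random even subgraphs [11] and established correlation inequalities. Winding clusters also appear in recent work on Gibbs samplers [12]. The central step here is a comparison with a torus whose side is only of order $\ln N$. This torus is large enough to reproduce the bulk, but small enough to be almost always in its ground state.

Sections II and III introduce the model and its counting statistics. Section IV proves the results for interacting spins. Section V establishes Eq. (1) for paired Fermi gases, including the setting of Ref. [1], and Sec. VI concludes. A mixing estimate is derived in the Appendix.

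## II. Ising ferromagnet in a transverse field

On a $d$-dimensional torus of side $L$, with $N=L^d$ sites, consider

$$
H=-\sum_{\{i,j\}}J_{i-j}\,\sigma_i^x\sigma_j^x-g\sum_j\sigma_j^z,\qquad g>0 . \tag{2}
$$

The couplings $J_x=J_{-x}\ge0$ have finite range and do not all vanish. We count $\hat m=\sum_jn_j$, where $n_j=(1-\sigma^z_j)/2$, in the Gibbs state at $\beta=1/k_BT$. The nearest-neighbor chain is the Ising case of Ref. [1]. Further couplings give interacting fermions in one dimension, and higher-dimensional lattices have no known free-fermion solution.

The parity $P=(-1)^{\hat m}$ commutes with $H$. By the Perron–Frobenius theorem, the ground state $\Omega$ is unique, even, and strictly positive in the $\sigma^x$ basis. Let $E_0$ be its energy and $E_0+\Delta_L$ the lowest odd energy. The trial state $\sigma^x_j\Omega$ gives $\Delta_L\le2g$.

Put $Z_+=\mathrm{Tr}\,e^{-\beta H}$ and $Z_-=\mathrm{Tr}\,Pe^{-\beta H}$. Let $W_L(\beta)$ and $V_L(\beta)$ be the sums of $e^{-\beta(E-E_0)}$ over the odd levels and the excited even levels, respectively. The contrast and the ground-state probability are

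$$
\Pi=\frac{Z_-}{Z_+}=\frac{1+V_L-W_L}{1+V_L+W_L},\qquad F=\frac1{1+V_L+W_L}. \tag{3}
$$

Let $G(x,t)$ be the ground-state correlation of $\sigma^x$ at separation $x\in\mathbb Z^d$ and imaginary time $t$, defined as the increasing limit over space-time boxes with free boundaries. Define

$$
g_c=\inf\Big\{g:\ \sum_x\int G(x,t)\,dt<\infty\Big\}.
$$

One has $0<g_c<\infty$, and sharpness of the transition identifies $g_c$ with the onset of spontaneous magnetization [13]. Thus $g>g_c$ is the entire paramagnetic phase.

In Secs. III and IV, the positive constants $c,C,L_0,\beta_0$ depend only on $d,J,g$ and may change from line to line.

## III. Spin counting statistics from space-time clusters

The Trotter formula with time step $\epsilon$ turns $Z_+$ into the partition function of a classical Ising ferromagnet on a space-time torus. Let $\phi_+$ be its random-cluster measure [10,14]. The cluster weight is 2. The edge parameters are $1-e^{-2\epsilon J_{i-j}}$ in space and $1-\tanh\epsilon g$ in time. Our estimates are uniform for small $\epsilon$, and the limit $\epsilon\to0$ is understood. Distances are measured in the maximum norm, with time in physical units.

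Let $e_j$ be the edge from $(j,0)$ to $(j,\epsilon)$. Inserting $\sigma_j^z$ in the trace reverses the sign of the coupling on $e_j$. Therefore

$$
\Big\langle\prod_{j\in A}\sigma^z_j\Big\rangle
=\phi_+\big(\text{every open cycle uses an even number of the } e_j,\ j\in A\big). \tag{4}
$$

Given the open edges, choose uniformly a subgraph of them in which all degrees are even [11]. Set $n_j=1$ if it contains $e_j$, and $n_j=0$ otherwise. The conditional mean of $(-1)^{\sum_{j\in A}n_j}$ is the indicator of the event in Eq. (4). Since this holds for all $A$, the variables $n_j$ have exactly the law of the measurement outcomes. Different clusters contribute independently.

Call a cycle *odd* if it uses an odd number of all the $e_j$. Then

$$
\Pi=\phi_+(\text{no open odd cycle}). \tag{5}
$$

This event is decreasing, and $\phi_+$ decreases stochastically with $g$. Hence $\Pi$ is nondecreasing in $g$. We write $\phi_-$ for $\phi_+$ conditioned on this event, and $\mathbb E_\pm$ for the corresponding expectations.

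**Lemma 1.** *Let $g>g_c$, $L\ge L_0$ and $\beta\ge\beta_0$. Let $D$ consist of the edges with both ends within distance $R$ of a vertex set $X$. Condition $\phi_\pm$ on any admissible configuration outside $D$. The law of the clusters of $X$ is then within $C|X|e^{-cR}$, in total variation, of their law when all edges outside $D$ are closed. The same constants apply to the couplings $\lambda J$, $0\le\lambda\le1$.*

The proof is in the Appendix. The lemma has three consequences, for either sign.

1. The cluster of a given vertex reaches distance $R$ with probability at most $Ce^{-cR}$.
2. Functions bounded by 1 of the $n_j$ in sets $X$ and $Y$ at distance $R$ have covariance at most $C(|X|+|Y|)e^{-cR}$. To see this, apply the lemma with radius $R/3$ around $X$. By the first consequence, the clusters of $Y$ stay outside that neighborhood up to the stated error.
3. Consider two tori with the same $\beta$ and sides at least $\ell$. The laws of the clusters of two vertices at distance at most $\ell/4$ differ by at most $Ce^{-c\ell}$, since their neighborhoods of radius $\ell/8$ are identical.

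**Lemma 2.** *Under the same assumptions, there are continuous functions $\psi_\pm$ such that*

$$
N^{-1}\ln Z_\pm=\psi_\pm(\beta)+O(\beta e^{-cL}), \tag{6}
$$

$$
\ln(1+V_L+W_L)\le C\beta Ne^{-c\beta}. \tag{7}
$$

*Proof.* Replace $J$ by $\lambda J$. At $\lambda=0$ we have $Z_\pm=(e^{\beta g}\pm e^{-\beta g})^N$. In terms of the classical spins,

$$
\frac{\partial_\lambda\ln Z_\pm}{\beta N}=\frac12\sum_xJ_x\langle s_{(0,0)}s_{(x,0)}\rangle_\pm .
$$

Given the clusters, the spin product has mean zero unless its two vertices are connected. In that case it equals the product of the coupling signs along a connecting path. It is therefore a bounded function of their clusters.

The third consequence above, integrated over $\lambda$, shows that $N^{-1}\ln Z_\pm$ changes by $O(\beta e^{-cL})$ when $L$ is increased arbitrarily. This proves Eq. (6), with locally uniform convergence in $\beta$.

Next compare the periods $\beta$ and $k\beta$ at fixed $L$, using Lemma 1 with $R=\beta/3$. The values of $\ln Z_+$ per unit space-time volume differ by $O(e^{-c\beta})$. Letting $k\to\infty$ gives $\ln Z_++\beta E_0\le C\beta Ne^{-c\beta}$, which is Eq. (7). ∎

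## IV. Counting statistics of interacting spins at low temperature

### A. Shape of the distribution

**Theorem 1.** *Let $g>g_c$ and $L\ge L_0$. Uniformly in $\beta_0\le\beta\le\infty$, one has $cN\le\sigma^2\le CN$ and*

$$
\sup_m\big|p(m)-[1+(-1)^m\Pi]\,\mathcal N(m)\big|\le\frac{C(\ln N)^C}{N}. \tag{8}
$$

The peak height is of order $N^{-1/2}$, so this resolves individual counts. In the proof, $\tilde O$ denotes a bound up to a constant times a power of $\ln N$. We put $\chi(\theta)=\mathbb E_+e^{i\theta m}$ and take $N$ large and $\beta$ finite. The case $\beta=\infty$ follows by a limit.

*Step 1: decay away from $0$ and $\pi$.* Choose $cN$ disjoint pairs $\{j,k\}$ with the same coupling $J_{j-k}>0$, such that no coupling joins different pairs. For each pair consider the following event on its two time lines during $[-1,1]$:

- Each line has exactly two closed temporal edges, one in $(-1,-\frac12)$ and one in $(\frac12,1)$.
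- Exactly two open spatial edges touch these lines. Both join $j$ to $k$, one in $(-\frac12,0)$ and one in $(0,\frac12)$.

Given all other edges, an edge with parameter $q$ is open with probability $q$ or $q/(2-q)$. Thus a closed temporal edge or an open spatial edge always has conditional probability between $c\epsilon$ and $C\epsilon$. There are of order $\epsilon^{-6}$ positions for the six such edges, among $O(1/\epsilon)$ edges involved. The event therefore has probability at least $c$, whatever happens elsewhere.

When it occurs, it produces an isolated cluster that contributes 0 or 2 to the count with equal probability. This gives a factor of modulus $|\cos\theta|$. Consequently

$$
|\chi(\theta)|\le[1-c(1-|\cos\theta|)]^{cN}\le e^{-c'N\sin^2\theta}. \tag{9}
$$

Expanding at zero gives $\sigma^2\ge cN$. The covariance bound gives $\sigma^2\le CN$.

Set $\theta_N=C_1\sqrt{\ln N/N}$ and $R=C_1\ln N$, with $C_1$ large. Angles farther than $\theta_N$ from $0$ and $\pi$ contribute $O(N^{-2})$ to the Fourier inversion.

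*Step 2: the peak at zero.* We use the Stein–Tikhomirov method [15] under either measure $\phi_\pm$. Let $\bar m_\pm$ and $\sigma^2_\pm$ be the corresponding mean and variance, and put

$$
\xi_j=n_j-\mathbb E_\pm n_j,\quad Y=\sum_j\xi_j,\quad Y_j=\sum_{|k-j|\le R}\xi_k,\quad f(\theta)=\mathbb E_\pm e^{i\theta Y}.
$$

The covariance bound gives $\mathbb E_\pm\,\xi_je^{i\theta(Y-Y_j)}=O(N^{-2})$. Subtract these terms from $f'=i\sum_j\mathbb E_\pm\xi_je^{i\theta Y}$ and expand $1-e^{-i\theta Y_j}$. This yields

$$
f'=-\theta\,\mathbb E_\pm\Big[e^{i\theta Y}\sum_j\xi_jY_j\Big]+O(N\theta^2R^{2d}+N^{-1}).
$$

By the same covariance bound, $\sum_j\xi_jY_j$ has mean $\sigma_\pm^2+O(1)$ and variance $O(NR^{3d})$. Hence $f'=-\sigma_\pm^2\theta f+\tilde O(1)$ for $|\theta|\le\theta_N$. Integration gives

$$
\mathbb E_\pm e^{i\theta m}=e^{i\theta\bar m_\pm-\sigma_\pm^2\theta^2/2}+\tilde O(N^{-1/2}). \tag{10}
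$$

*Step 3: the peak at $\pi$.* A cluster without an odd cycle always contributes an even count. In a cluster with an odd cycle, adding that cycle modulo 2 exchanges even and odd counts. Its characteristic function at $\pi+\theta$ is therefore bounded by $|\theta|$ times the number of edges $e_j$ it contains. Except with probability $O(1/N)$, this number is at most $(2R+1)^d$ for every cluster. Thus, for $|\theta|\le\theta_N$,

$$
\chi(\pi+\theta)=\Pi\,\mathbb E_-e^{i\theta m}+\tilde O(N^{-1/2}). \tag{11}
$$

If $\Pi\le1/N$, the first term is negligible. Otherwise, introduce an auxiliary torus of side $\ell=\lceil C_2\ln N\rceil\ge4R$, with $C_2$ large and the same $\beta$. We claim that its contrast obeys

$$
1-\Pi_\ell=\tilde O(1/N).
$$

For $\beta\le N$, Eq. (6) gives

$$
-\ell^{-d}\ln\Pi_\ell=-N^{-1}\ln\Pi+O(\beta e^{-c\ell})=\tilde O(1/N).
$$

For $\beta>N$, the claim follows from Eqs. (3) and (7).

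On the auxiliary torus, $\phi_+$ and $\phi_-$ therefore differ by $\tilde O(1/N)$ in total variation. The third consequence of Lemma 1 transfers this bound to the expectations of $n_j$ and $n_jn_k$, with $|j-k|\le R$, on the original torus. More distant covariances are negligible. Summing over sites gives

$$
\bar m_--\bar m_+=\tilde O(1),\qquad \sigma_-^2-\sigma_+^2=\tilde O(1).
$$

In both cases, Eqs. (10) and (11) now imply

$$
\chi(\pi+\theta)=\Pi\,e^{i\theta\bar m-\sigma^2\theta^2/2}+\tilde O(N^{-1/2}).
$$

Insert this and Eq. (10) in

$$
p(m)=\frac1{2\pi}\int_{-\pi/2}^{\pi/2}e^{-i\theta m}\big[\chi(\theta)+(-1)^m\chi(\pi+\theta)\big]d\theta . \tag{12}
$$

The range $|\theta|\le\theta_N$ produces an error $\tilde O(1/N)$. The remaining tails are negligible by Eq. (9) and $\sigma^2\ge cN$. ∎

### B. Thermal loss of the splitting

It remains to determine the contrast.

**Theorem 2.** *Let $g>g_c$. The spectral gap of $H$ is $\Delta_L$, and it converges to a limit $\Delta>0$. There are a constant $K$ and a continuous function $w(\beta)$, independent of $L$, such that for $\beta\ge\beta_0$ and $L\ge K\beta$,*

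$$
\begin{aligned}
-\ln\Pi&=2Nw(\beta)\,[1+O(\beta^Ce^{-\beta\Delta})],\\
-\ln F&=Nw(\beta)\,[1+O(\beta^Ce^{-\beta\Delta})].
\end{aligned} \tag{13}
$$

*As $\beta\to\infty$, with $s$ fixed,*

$$
\ln w(\beta)=-\beta\Delta+O(\ln\beta),\qquad \frac{w(\beta+s)}{w(\beta)}\to e^{-s\Delta}. \tag{14}
$$

*Proof.* We first recall the argument of Feldman and Spencer that excludes even bound states [16]. For a zero-field ferromagnet, write $s_A=\prod_{u\in A}s_u$. If $|A|$ and $|B|$ are even, the Lebowitz inequality gives

$$
\langle s_As_B\rangle-\langle s_A\rangle\langle s_B\rangle
\le\sum_{\substack{A'\subset A,\ B'\subset B\\ |A'|,\,|B'|\text{ odd}}}
\langle s_{A'}s_{B'}\rangle\langle s_{A\setminus A'}s_{B\setminus B'}\rangle .
$$

Apply this in the ground state, with $A$ in one time slice and $B$ its translate by time $t$. The right side is $O(e^{-2\Delta_Lt})$ at fixed $L$. Since $\Omega$ is strictly positive, the vectors $\prod_{j\in A}\sigma_j^x\,\Omega$ with $|A|$ even span the even sector. Every even excitation thus costs at least $2\Delta_L$, and $\Delta_L$ is the full gap.

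Letting $\beta\to\infty$ in Eq. (7) shows that $\Delta_\ell\ge c$ for all $\ell\ge L_0$. The same equation gives $V_\ell+W_\ell\le1$ at the inverse temperature $t_\ell=C\ln\ell$. Using $\Delta_\ell\le2g$, we obtain for $\beta\ge t_\ell$

$$
e^{-\beta\Delta_\ell}\le W_\ell\le\ell^Ce^{-\beta\Delta_\ell},\qquad
V_\ell\le\ell^Ce^{-2\beta\Delta_\ell}\le\ell^CW_\ell^2 . \tag{15}
$$

Comparing two sides in Eq. (6) and letting $\beta\to\infty$ gives $E_0/N=e_0+O(e^{-cL})$ for some $e_0$. Define $w=(\psi_+-\psi_-)/2$ and $\tilde w=\psi_++\beta e_0$. For every $L\ge L_0$,

$$
-\frac{\ln\Pi}{2N}=w+O(\beta e^{-cL}),\qquad -\frac{\ln F}{N}=\tilde w+O(\beta e^{-cL}). \tag{16}
$$

Choose $K$ with $cK\ge8g$. Evaluate Eq. (16) on a torus of side $\ell\in[K\beta,4K\beta]$, with $\beta$ large. There $W_\ell$ is exponentially small. By Eqs. (3) and (15), both $-\frac12\ln\Pi_\ell$ and $-\ln F_\ell$ equal $W_\ell[1+O(\ell^CW_\ell)]$. The finite-size error $\ell^d\beta e^{-c\ell}$ is below $e^{-4g\beta}\le W_\ell^2$. Therefore

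$$
w(\beta),\ \tilde w(\beta)=\ell^{-d}\,W_\ell(\beta)\,[1+O(\beta^Ce^{-\beta\Delta_\ell})]. \tag{17}
$$

In particular, $\ln w(\beta)=-\beta\Delta_\ell+O(\ln\beta)$ for every such $\ell$. The left side does not depend on $\ell$. Taking $\beta=\ell/K$, we find

$$
|\Delta_{\ell'}-\Delta_\ell|\le C\frac{\ln\ell}{\ell},\qquad \ell\le\ell'\le2\ell .
$$

Summation over successive doublings proves that $\Delta_\ell=\Delta+O(\ln\ell/\ell)$ with $\Delta\ge c$. This gives the first part of Eq. (14). Equations (16) and (17) then give Eq. (13) for all $L\ge K\beta$.

Finally, $\ln W_\ell(b)$ is convex in $b$ and is nonpositive at $t_\ell$. Together with the lower bound in Eq. (15), this implies for $b>t_\ell$

$$
\Delta_\ell\le-\partial_b\ln W_\ell(b)\le\frac{b\,\Delta_\ell}{b-t_\ell}.
$$

Take $\ell=\lceil2K\beta\rceil$, integrate from $\beta$ to $\beta+s$, and use Eq. (17). This proves the ratio limit. ∎

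The theorem fixes the entire crossover. For large $N$, choose $\beta_N\ge\beta_0$ with $Nw(\beta_N)=1$. Equations (13) and (14) give

$$
\beta_N\Delta=\ln N+O(\ln\ln N),\qquad
\lim_{N\to\infty}\Pi\Big(\beta_N+\frac x\Delta\Big)=\exp(-2e^{-x}). \tag{18}
$$

The limiting curve is independent of the dimension, the couplings and the field.

The excitations responsible for it have Poisson statistics. At $\beta=\beta_N+x/\Delta$ and for $s\ge0$,

$$
\big\langle e^{-s(H-E_0)}\big\rangle=\frac{F(\beta)}{F(\beta+s)}\to\exp\big[e^{-x}(e^{-s\Delta}-1)\big].
$$

Hence $(H-E_0)/\Delta$ converges in law to a Poisson variable of mean $e^{-x}$.

The contrast also measures the ground-state probability:

$$
\sup_{\beta\ge\beta_0}|\Pi-F^2|\le\frac{C(\ln N)^C}{N}. \tag{19}
$$

Indeed, for $\beta\le C\ln N$, Eqs. (13) and (14) bound the difference by $C\beta^CNw^2e^{-Nw}\le C\beta^C/N$. For larger $\beta$, Eq. (7) puts both $\Pi$ and $F^2$ within $O(1/N)$ of 1. We may therefore replace $\Pi$ by $F^2$ in Theorem 1.

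### C. Signature of the quantum phase transition

The threshold can be followed across the whole phase diagram.

**Theorem 3.** *For every $g>0$, the limit $\Delta(g)=\lim_L\Delta_L$ exists, and it vanishes exactly when $g\le g_c$. At $\beta=\alpha\ln N$, with $\alpha>0$ fixed,*

$$
\lim_{N\to\infty}\Pi=\begin{cases}1,&\alpha\Delta(g)>1,\\ 0,&\alpha\Delta(g)<1.\end{cases} \tag{20}
$$

*Proof.* For $g>g_c$ this follows from Theorem 2. Since $\Pi$ is nondecreasing in $g$, the limit $\beta\to\infty$ in Eq. (3) shows that $\Delta_L$ is nondecreasing too. It therefore suffices to prove that $\Delta(g)\to0$ as $g\downarrow g_c$.

Suppose instead that $\Delta(g)\ge2\delta>0$ on $(g_c,g_c+1]$. For each such $g$, all sufficiently large tori have gap at least $\delta$. Since $\langle\sigma_j^x\rangle=0$, the exponential clustering theorem [17] bounds their ground-state correlations in imaginary time by $Ce^{-c(|x|+|t|)}$, with constants uniform on this interval.

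By Griffiths' inequality, the same bound holds in every free space-time box. A single box $B$ then satisfies $\Phi(B)\le1/2$ throughout the interval, where $\Phi$ is defined in Eq. (A2). By continuity, $\Phi(B)<1$ at some $g<g_c$. As shown in the Appendix, $G$ decays exponentially at that field. This contradicts the definition of $g_c$. ∎

## V. Fermion counting in and out of equilibrium

We now return to the Fermi gas of Ref. [1]. Its thermal states are Gaussian, meaning that they obey Wick's theorem. So are the states reached during its thermalization. For such states Eq. (1) needs no assumption of locality, a gap or equilibrium.

**Theorem 4.** *Count any finite set of modes of a fermionic Gaussian state, with any detector efficiency $\kappa$. If $\sigma>0$, then*

$$
\sup_m\big|p(m)-[1+(-1)^m\Pi]\,\mathcal N(m)\big|\le\frac{C}{\sigma^2}, \tag{21}
$$

*where $C$ is an absolute constant.*

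The proof starts from a known zero-free property of Gaussian states (see Ref. [18]) and the factorization used in Ref. [19] for ordinary local limit theorems. What we add is a uniform estimate of the peak at $\pi$.

*Proof.* Introduce Majorana operators with $1-2n_j=-i\gamma_{2j-1}\gamma_{2j}$. Their covariance matrix $\Gamma_{rs}=-\frac i2\langle[\gamma_r,\gamma_s]\rangle$ has norm at most 1. Wick's theorem gives

$$
\langle z^{\hat m}\rangle=\mathrm{Pf}\Big(\frac{1+z}2\Sigma+\frac{1-z}2\Gamma\Big),\qquad
\Sigma=\bigoplus_j\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
$$

For $\mathrm{Re}\,z>0$ the matrix is invertible, because $|1-z|<|1+z|$. Finite efficiency replaces $z$ by $1-\kappa+\kappa z$ and preserves this property. The generating polynomial thus splits into linear and quadratic factors with nonnegative coefficients. The count is distributed as a sum of independent variables $m_k\in\{0,1,2\}$.

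Let $P_{k,r}$ be the probability that $m_k=r$. Put $a_k=P_{k,1}(1-P_{k,1})$ and $b_k=P_{k,0}P_{k,2}$, with sums $a$ and $b$. Direct calculation gives $\sigma^2=a+4b$ and

$$
|\chi_k(\theta)|^2=1-2a_k(1-\cos\theta)-4b_k\sin^2\theta . \tag{22}
$$

Let $|\theta|\le\pi/2$. Each centered factor differs from its Gaussian approximation by at most $C\,\mathrm{Var}(m_k)|\theta|^3$. Replace the factors one at a time, bounding the others by Eq. (22). This gives

$$
|\chi(\theta)-e^{i\theta\bar m-\sigma^2\theta^2/2}|\le C\sigma^2|\theta|^3e^{-c\sigma^2\theta^2}. \tag{23}
$$

For the second peak, observe that

$$
|\chi_k(\pi+\theta)-\chi_k(\pi)\chi_k(\theta)|
=\big|\mathrm{Cov}\big((-1)^{m_k},e^{i\theta m_k}\big)\big|\le2a_k|\theta| .
$$

By Eq. (22), both terms on the left have modulus at most $e^{-a_k-2b_k\sin^2\theta}$. Replacing factors one at a time again yields

$$
|\chi(\pi+\theta)-\Pi\chi(\theta)|\le C|\theta|\,a\,e^{-a-2b\sin^2\theta}\le C|\theta|e^{-c\sigma^2\theta^2}. \tag{24}
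$$

In Eq. (12), the errors (23) and (24) integrate to $O(\sigma^{-2})$. The Gaussian tail beyond $\pi/2$ obeys the same bound. ∎

In the model of Ref. [1], the quasiparticle modes are independent, with occupations $\nu_k(t)$. For the total count at perfect efficiency,

$$
\Pi(t)=\pm\prod_k[1-2\nu_k(t)],
$$

where the sign is the parity of the quasiparticle vacuum. Equation (21) then gives the distribution in closed form for every anisotropy, field, temperature and time, including the critical point. In equilibrium the product is the known $\prod_k\tanh(\beta E_k/2)$ [4]. At zero field and pairing strength at most 1, the smallest $E_k$ is proportional to that strength. This explains the proportionality observed in Ref. [1] at fixed $N$.

## VI. Conclusions

We have determined the even–odd splitting throughout the paramagnetic phase of Ising ferromagnets in every dimension. The counting distribution is a parity-modulated Gaussian whose contrast is, up to a vanishing error, the square of the ground-state probability. The contrast follows the curve $\exp(-2e^{-x})$ around $k_BT\sim\Delta/\ln N$. Counting at nonzero temperature thus gives the interacting gap and locates the quantum critical point.

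We have bounded, but not identified, the prefactor of $e^{-\beta\Delta}$ in $w$. The shape of the interacting distribution for $g\le g_c$ is not covered, nor is interacting thermalization dynamics. Outside the Ising family, Theorem 4 applies only to Gaussian states.

## Appendix: Independence of distant boundary conditions

We prove Lemma 1. The Simon–Lieb inequality, in the form of Duminil-Copin and Tassion [20], applies to a finite ferromagnet with couplings $K_{vv'}$. For $u\in B$ and $z\notin B$ it states that

$$
\langle s_us_z\rangle\le\sum_{v\in B,\ v'\notin B}\tanh(K_{vv'})\,\langle s_us_v\rangle_B\,\langle s_{v'}s_z\rangle, \tag{A1}
$$

where $\langle\cdot\rangle_B$ has free boundaries. Take $B=\{|x|\le r\}\times[-\tau,\tau]$, centered at $u$, and let $G_B\le G$ be its continuum correlation. As $\epsilon\to0$, the sum of the coefficients of $\langle s_{v'}s_z\rangle$ tends to

$$
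\Phi(B)=2\sum_{|x|\le r}G_B(x,\tau)+\sum_{|x|\le r<|y|}J_{x-y}\int_{-\tau}^{\tau}G_B(x,t)\,dt . \tag{A2}
$$

If $\Phi(B)<1$, iteration of Eq. (A1) gives exponential decay, uniformly for small $\epsilon$. For $g>g_c$, integrability of $G$ lets us choose $r$ and $\tau$ with $\Phi(B)<1/2$. Reducing $J$ only decreases $\Phi$. Choose $L_0$ and $\beta_0>2$ so that this box and its adjacent edges embed in the torus.

Let $\partial D$ be the vertices of $D$ that also touch an edge outside $D$. Identify them with a single vertex $z$, and call the resulting wired measure $\phi_D^{\rm w}$. Iteration gives, for $u\in X$,

$$
\phi_D^{\rm w}(u\leftrightarrow\partial D)=\langle s_us_z\rangle\le Ce^{-cR}. \tag{A3}
$$

We finish with a boundary exploration of the kind used for frustrated Ising systems [21]. We construct three configurations in $D$. The first has law $\phi_D^{\rm w}$. The other two have law $\phi_\pm$, conditioned respectively on the given exterior and on a closed exterior.

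At each step, select an unexamined edge touching the part of the first configuration already known to be connected to $\partial D$. Sample this edge in all three configurations with a common uniform random variable. Conditioning on the absence of odd cycles can only reduce its probability of being open, by the FKG inequality. Wired boundaries and additional open edges can only increase it [14]. The first configuration therefore dominates the other two at every step.

When the exploration stops, the unexamined region is separated from the rest by edges closed in all three configurations. Both the cluster weight and the condition that there be no odd cycle factorize across this separation. The last two configurations have the same conditional law in that region, so we choose them equal there.

Their clusters of $X$ can then differ only if $X$ is connected to $\partial D$ in the wired configuration. By Eq. (A3), this has probability at most $C|X|e^{-cR}$. ∎
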